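\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\G}{{\cal G}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Nhd}{{\rm Nhd}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{SEMI-CLASSICAL SPECTRA OF NON-SELF-ADJOINT OPERATORS WITH PIECEWISE ANALYTIC POTENTIALS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find the limiting eigenvalue distribution of the semi-classical
Schr\"odinger operator on an interval for every complex, piecewise entire
potential. It is a sum over the pieces, and lies on analytic arcs outside a
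closed set of dimension at most $1/2$. Convergence always holds along a set
of values of $1/h$ of density one. For all piecewise polynomial potentials,
and all but countably many rotations of any piecewise entire one, it holds
as $h\to0$, and the spectrum also converges as a set. The corresponding
statement for real analytic potentials is false: we give an arbitrarily
small analytic perturbation of $ix$ whose eigenvalues fill an open set.

keywords: Schr\"odinger operator, non-self-adjoint operator, characteristic
determinant, Stokes' lines, subharmonic function.
\end{abstract}

\section{Introduction}

Our starting point is a theorem of Redparth \cite{Red} on the operator
\[
H_h:=-h^2\frac{d^2}{dx^2}+V(x)\qquad\mbox{on }L^2(-1,1)
\]
with Dirichlet boundary conditions. For $V=ix$, Shkalikov \cite{Shk97} had
shown that the eigenvalues gather on a Y-shaped set as $h\to0$. Redparth
proved that for complex, piecewise linear $V$ each bounded part of the
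spectrum is eventually close to a union of such sets, one for each piece. He
left open the density of eigenvalues on the unbounded arms, and expected an
extension to piecewise analytic potentials. Concentration on curves for
analytic and piecewise analytic potentials is also put forward in the survey
\cite{Shk04}.

Several cases have since been treated. The survey \cite{Shk04} covers
quadratic profiles, and monotone ones with a suitable continuation into the
plane. Shkalikov and Tumanov \cite{ST} describe the limit spectral graph of
a single polynomial, with an outline of the proof. Nedelec \cite{Ned} allows
an analytic potential with one jump. She excludes eigenvalues wherever a
`progressive' path exists, and obtains a converse at large energy. Ishkin and
Marvanov \cite{IM} study the unbounded part of the graph for potentials with
countably many jumps, or glued from two holomorphic functions. For a discrete
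analogue, Shapiro \cite{Sha} proves convergence to a measure on arcs under
monotonicity and continuation hypotheses. Without monotonicity his general
result is conditional, in part on the absence of persistent ties between
actions.

We show that the expectation is correct when the pieces are entire, and
false when they are merely real analytic. In Theorem \ref{main} the pieces
are arbitrary entire functions, with no condition on their growth, turning
points or Stokes' lines, and they may meet to any finite order. The piece
$V_j$ on $[x_{j-1},x_j]$ contributes the measure $(2\pi)^{-1}\Delta u_j$,
where
\begin{equation}\label{uj}
u_j(\lam):=\inf_\gamma\int_\gamma\Big|\Re\big(\sqrt{V_j(z)-\lam}\;dz\big)\Big|
\end{equation}
and $\gamma$ runs over the paths in $\C$ from $x_{j-1}$ to $x_j$. Distances
of this kind are known as WKB exponents; see \cite{KNPS}. The main difficulty
is that for transcendental $V_j$ the optimal path may escape to infinity. We
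show that this can happen only for a set of $\lam$ of dimension at most $1/2$.

One point remains open. If an action integral has constant imaginary value
along a persistent Stokes' line, we call the piece exceptional. We then
obtain only convergence of the eigenvalue distribution along a set of density
one. We prove that no polynomial is exceptional, but we do not know whether a
transcendental entire function can be.

Section \ref{s2} computes the characteristic determinant along progressive
paths, and Section \ref{s3} constructs these paths. Section \ref{s4} contains
the main theorem, and Section \ref{s5} the analytic counterexample.

\section{The Characteristic Determinant}\label{s2}

Let $-1=x_0<\dots<x_n=1$. We call $V$ \emph{piecewise entire} if $V=V_j$ on
$(x_{j-1},x_j)$, where the $V_j$ are entire and $V_j\not\equiv V_{j+1}$. The
domain of $H_h$ is $H^2\cap H^1_0$. Let $T_j(\lam,h)$ be the matrix which
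carries $(y,hy')^t$ across the $j$th piece when $h^2y''=(V-\lam)y$, and put
\[
D(\lam,h):=(T_n\cdots T_1)_{12}.
\]
These functions are entire in $(\lam,1/h)$ and are $O(e^{C/|h|})$, locally
uniformly in $\lam$. The zeros of $D(\cdot,h)$ are the eigenvalues, with
their algebraic multiplicities. Hence for $h>0$
\[
\nu_h:=h\sum_{\lam\in\Spec(H_h)}\delta_\lam=\frac1{2\pi}\Delta\big(h\log|D|\big).
\]

When we discuss one piece we drop $j$ and call the interval $[a,b]$. We write
$p:=\sqrt{V-\lam}$; its zeros are the \emph{turning points}. We allow complex
$h=1/(t\kappa)$, where $\kappa\ne0$ is fixed and $t\to+\infty$, and put
\[
u(\lam,\kappa):=\inf_\gamma\int_\gamma|\Re(\kappa p\,dz)|.
\]
A piecewise $C^1$ path from $a$ to $b$ is \emph{progressive} for
$(\lam,\kappa)$ if it avoids the turning points and $\Re(\kappa p\gamma')>0$,
also at corners, for a continuous branch of $p$. Such paths are the classical
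tool of the complex WKB method \cite{Olv}.

Fix a path $\gamma$ avoiding the turning points. The Riccati equation
$hs'+s^2=V-\lam$ has the formal solutions $s^+=\sum h^is_i$ and
$s^-=-\sum(-h)^is_i$, where
\begin{equation}\label{ric}
s_0=p,\qquad 2ps_i=-s_{i-1}'-\sum_{0<l<i}s_ls_{i-l}.
\end{equation}
Let $d$ be the distance to the boundary of a thin neighbourhood of $\gamma$.
Cauchy's inequality and induction give $|s_i|\le\eps A^i\,i!\,d^{-i}$ for
$i\ge1$, with $\eps$ small and $A$ large. Thus $|s_i|\le C^{i+1}i!$ on
$\gamma$, locally uniformly in $\lam$. From now on $s^\pm$ denote the series
cut off at $i\le c_0/|h|$, where $c_0>0$ is any small enough constant. They
solve the Riccati equation with error $O(e^{-ct})$ for some $c>0$, and have
the formal series as asymptotic expansions. Put
\[
F:=\int_\gamma p\,dz,\qquad S:=\int_\gamma s^+dz,\qquad
M:=\frac{(1,\,s^+(b))^t\,(-s^-(a),\,1)}{s^+(a)-s^-(a)}.
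\]

\begin{lemma}\label{wkb}
If $\lam\ne V(a),V(b)$, then $\limsup t^{-1}\log\|T\|\le u(\lam,\kappa)$. If
$\gamma$ is progressive for $(\lam_1,\kappa)$, then for $\lam$ near $\lam_1$
we have $u(\lam,\kappa)=\Re(\kappa F)$ and, uniformly,
\begin{equation}\label{T}
T=e^{S/h}\{M+O(e^{-ct})\}.
\end{equation}
\end{lemma}

\begin{proof}
Since $V$ is entire, $T$ may be computed along any path. Writing
$(y,hy')=w_+(1,s^+)+w_-(1,s^-)$ turns the equation into
\[
hw'=\{{\rm diag}(s^+,s^-)+O(e^{-ct})\}w.
\]
Gronwall's inequality gives $\|T\|\le C\exp(t\int_\gamma|\Re(\kappa p\,dz)|)$.
Any path can be approximated by paths avoiding the turning points, so the
first claim follows.

Now let $\gamma$ be progressive, and remove the factor $\exp(\int s^+dz/h)$.
The diagonal system then has propagators of norm at most $1$, and its
propagator from $a$ to $b$ is ${\rm diag}(1,O(e^{-ct}))$. Duhamel's formula
gives (\ref{T}). Hence $t^{-1}\log\|T\|\to\Re(\kappa F)$, and the first claim
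shows that $\gamma$ attains the infimum.
\end{proof}

\begin{lemma}\label{det}
Suppose that (\ref{T}) holds near $\lam_1$ for every piece. Then near $\lam_1$
\begin{equation}\label{D}
D=h^\alpha\exp\Big(h^{-1}\sum_jF_j\Big)\,\{g(\lam)+O(h)\},
\end{equation}
where $\alpha\ge0$ is an integer and $g$ is holomorphic and non-zero. The
function $g'/g$ extends holomorphically to any disc which contains $\lam_1$
and none of the end values $V_j(x_{j-1})$, $V_j(x_j)$.
\end{lemma}

\begin{proof}
We have
\[
(M_n\cdots M_1)_{12}=\frac{\prod_{j<n}J_j}{\prod_j(s_j^+-s_j^-)(x_{j-1})},
\qquad J_j:=s_j^+(x_j)-s_{j+1}^-(x_j),
\]
where subscripts now refer to pieces. The leading term of $J_j$ is
$p_j(x_j)+p_{j+1}(x_j)$. It has no zeros if $V$ jumps at $x_j$, since
$p_j^2-p_{j+1}^2$ is then a non-zero constant. If $V$ is continuous at $x_j$,
it is either $2p_j(x_j)$ or identically zero.

In the last case $s_j^+$ and $s_{j+1}^-$ both come from the recursion
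(\ref{ric}), with the same leading value at $x_j$. By induction, the $i$th
coefficient in (\ref{ric}) is $(-1)^iV^{(i)}/(2p)^{i+1}$ plus an expression in
$p,V',\dots,V^{(i-1)}$. If the derivatives of $V_j$ and $V_{j+1}$ at $x_j$
first differ at order $m$, then
\[
J_j=(-h)^m\,\frac{V_j^{(m)}(x_j)-V_{j+1}^{(m)}(x_j)}{(2p_j(x_j))^{m+1}}+O(h^{m+1}).
\]
So the exponentially small errors in (\ref{T}) are negligible. Finally, on
each piece $e^{S/h}=e^{F/h}\{(p(a)/p(b))^{1/2}+O(h)\}$. This gives (\ref{D}),
and the last claim follows from the form of the factors of $g$.
\end{proof}

\section{Stokes' lines and progressive paths}\label{s3}

In this section there is one piece. Given $(\lam,\kappa)$, put
$\zeta:=\int\kappa p\,dz$, and call $|d\zeta|$ the \emph{flat metric}. An arc
is \emph{vertical} if $\Re\zeta$ is constant on it, and \emph{horizontal} if
$\Im\zeta$ is. Three vertical arcs, the Stokes' lines, leave each simple
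turning point.

A \emph{connection} is a vertical arc of positive length, with no turning
point in its interior, whose ends are among $a$, $b$ and the turning points.
Suppose that $\lam$ is not $V(a)$, $V(b)$ or a critical value of $V$. We call
$(\lam,\kappa)$ \emph{regular} if there is no connection. The \emph{period}
$P=\int p\,dz$ of a connection is non-zero, and $\kappa P$ is imaginary. It
continues holomorphically in $\lam$ when we let the ends follow the turning
points. We call the piece \emph{exceptional} if, for $\kappa=1$, some
connection has constant period.

Using polygons with rational vertices, one sees that all periods are germs of
a countable family of holomorphic functions on discs. So for each $\lam$ as
above, $(\lam,\kappa)$ is regular for all but countably many values of
$\arg\kappa$. If the piece is not exceptional, $(\lam,1)$ is regular for
almost every $\lam$.

A \emph{chart} is a holomorphic function $z(\zeta)$ with
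$\kappa^2(V(z)-\lam)z'^2=1$. It omits the turning points. We use two
elementary facts, valid whenever $V\not\equiv\lam_0$ and $V\not\equiv\lam$.
\begin{itemize}
\item[(A)] Given $R$ and $\lam_0$ there is $\eta>0$ such that, for
$(\lam,\kappa)$ near $(\lam_0,1)$, no path of flat length at most $\eta$
joins $\{|z|\le R\}$ to $\{|z|\ge R+1\}$. Indeed, such a path must cross an
annulus free of turning points.
\item[(B)] A bounded chart on an open rectangle is Lipschitz for the flat
metric, so it extends continuously to the closure. It extends holomorphically
across each boundary point which is not sent to a turning point. If $\zeta_*$
is sent to a turning point $z_*$, then
$\int_{z_*}^{z(\zeta)}\kappa p\,dz=\zeta-\zeta_*$ nearby, so such points are
isolated.
\end{itemize}
We identify $\zeta$ with $(\Re\zeta,\Im\zeta)$. The \emph{three sides} of a
rectangle $[0,X]\times[0,Y]$ will mean its left, top and bottom sides.

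\begin{lemma}\label{escape}
There is a set $E$ of Hausdorff dimension at most $1/2$, containing the
critical values of $V$, with the following property. If $\lam_0\notin E$,
then any chart for $(\lam_0,1)$ on $(0,X)\times(0,Y)$ which is bounded near
the three sides is bounded.
\end{lemma}

\begin{proof}
\emph{Step 1.} Consider a rational point $z_0$, rationals $X,Y>0$, a rational
disc $B$, and charts $z(\zeta,\lam)$ for $(\lam,1)$ with $z(0,\lam)=z_0$.
Suppose that $z$ is holomorphic on a neighbourhood of $\Pi\times\overline B$,
where $\Pi$ is the union of the three sides. There are countably many such
families. Let $\sigma(\lam)$ be the largest $s\le X$ for which
$z(\cdot,\lam)$ continues to $(0,s)\times(0,Y)$. Charts omit the turning
points, so continuation to a compact rectangle persists, holomorphically,
under small changes of $\lam$. Thus $\sigma$ is lower semicontinuous.

We claim that $-\sigma$ is subharmonic; this is a version of Hartogs' theorem.
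Put $\Lambda(k,\lam):=\int_\Pi z\,e^{-k\zeta}d\zeta$. Moving the left side
shows that $\Lambda=O(e^{-ks})$ as $k\to+\infty$ for each $s<\sigma$.
Conversely, suppose that this bound holds for some $s\le X$. For $\Re\xi<0$,
\[
\int_\Pi\frac{z\,d\zeta}{\zeta-\xi}=\int_0^\infty\Lambda(k,\lam)e^{k\xi}dk,
\]
and the right side is holomorphic for $\Re\xi<s$. The Cauchy integral is
holomorphic inside the rectangle and jumps by $\pm2\pi iz$ across the left
side. So $z$ continues to $(0,s)\times(0,Y)$. Therefore
\[
-\sigma(\lam)=\limsup_{k\to\infty}\ \max\{k^{-1}\log|\Lambda(k,\lam)|,\,-X\},
\]
and Fatou's lemma proves the claim.

Let $m$ be the Riesz measure of $-\sigma$. By Frostman's lemma and Fubini's
theorem, the set of $\lam_0$ at which $|\xi-\lam_0|^{-\beta}$ is not locally
$m$-integrable has dimension at most $\beta$. Let $E$ consist of the critical
values, and of those $\lam_0$ for which this happens, in some family, for
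every $\beta\in(1/2,1)$. Then $\dim E\le1/2$. For $\lam_0\in B\setminus E$,
the Riesz representation and $\log(1+x)\le x^\beta/\beta$ give
\begin{equation}\label{holder}
\sigma(\lam)\ge\sigma(\lam_0)-C|\lam-\lam_0|^\beta\qquad(\lam\in B)
\end{equation}
for some $\beta\in(1/2,1)$.

\emph{Step 2.} Differentiate $V(z)=\lam+z_\zeta^{-2}$ in each variable and
eliminate $V'$. The result is an equation which does not involve $V$:
\begin{equation}\label{pde}
z_\zeta^4=2(z_\zeta z_{\zeta\lam}-z_{\zeta\zeta}z_\lam).
\end{equation}
Fix $s<\sigma(\lam_0)$ and put $d:=s-\Re\zeta-C|\lam-\lam_0|^\beta$. Let
$\Omega$ be the set of $(\zeta,\lam)$ with $\zeta\in[0,X]\times[0,Y]$ and
$d\ge0$. If $C$ is large, $\Omega$ is compact and lies over $B$, and $z$ is
holomorphic near it by (\ref{holder}). Let $W_0$ bound $|z|$ on a fixed
neighbourhood $\Omega_0$ of $\Pi\times\overline B$, and put
$W:=\max(W_0,\max_\Omega|z|)$.

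The polydisc of radii $cd$ and $cd^{1/\beta}$ about a point of $\Omega$ lies
in $\Omega\cup\Omega_0$, for a small $c$ independent of $s$. Cauchy's
inequalities and (\ref{pde}) give
\[
|z_\zeta|\le C'W^{1/2}d^{-1/2-1/(4\beta)}.
\]
This power of $d$ is integrable, because $\beta>1/2$. Integrating horizontally
from the left side yields $W\le W_0+C''W^{1/2}$, with constants independent of
$s$. Hence $z(\cdot,\lam_0)$ is bounded on $(0,\sigma(\lam_0))\times(0,Y)$.

\emph{Step 3.} Let $z$ be a chart as in the statement. Move the three sides
slightly inwards, staying where $z$ is known to be bounded. By (B) we can
arrange that $z$ continues along the two horizontal sides beyond
$\Re\zeta=X$. We can also make the side lengths and the value of $z$ at the
lower left corner rational. After a translation of $\zeta$, the chart then
belongs to one of the families of Step 1, and Step 2 applies.
\end{proof}

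\begin{lemma}\label{unif}
Let $\lam_0\notin E$ and $R>0$. There are $R'$ and a neighbourhood of
$(\lam_0,1)$ such that, for parameters in it, any chart on a closed rectangle
with $X,Y\le R$ and with $|z|\le R$ on the three sides satisfies $|z|\le R'$
throughout.
\end{lemma}

\begin{proof}
Otherwise there are such charts $z_m$, with parameters tending to
$(\lam_0,1)$ and $\sup|z_m|\to\infty$. By (A), $|z_m|\le R+1$ within distance
$\eta$ of the three sides, so $X_m,Y_m\ge\eta$. Passing to a subsequence, we
may assume that $X_m\to X$, $Y_m\to Y$, and that $z_m$ converges on
$(0,\eta)\times(0,Y)$.

Let $s\le X$ be the supremum of the values of $\Re\zeta$ up to which the
$z_m$ are uniformly bounded. By Vitali's theorem they converge on
$(0,s)\times(0,Y)$ to a chart $z$ for $(\lam_0,1)$. Lemma \ref{escape} gives
$|z|\le R_1$, where we take $R_1\ge R$. Let $\eta_1<s$ be a constant for
$R_1+1$ in (A). For large $m$ we have $|z_m|\le R_1+1$ on
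$\Re\zeta=s-\eta_1/2$. So the $z_m$ are uniformly bounded up to
$\Re\zeta=s+\eta_1/2$. This contradicts the choice of $s$ if $s<X$, and the
choice of the $z_m$ if $s=X$.
\end{proof}

\begin{proposition}\label{paths}
There is a closed set $Z$ of dimension at most $1/2$, containing $V(a)$ and
$V(b)$, such that each $\lam_0\notin Z$ has the following property. There are
a disc $B$ about $\lam_0$, a closed disc $K$, and $\theta,L>0$ such that:
\begin{itemize}
\item[(a)] for $\lam\in B$ the turning points in $K$ are simple, and lie one
in each of finitely many fixed disjoint discs in $K\setminus\{a,b\}$;
\item[(b)] if $\lam\in B$, $|\arg\kappa|<\theta$ and $(\lam,\kappa)$ is
regular, there is a progressive path $\gamma\subset K$ with
$\int_\gamma|p\,dz|\le L$;
\item[(c)] for these paths, $\int_\gamma p\,dz$ is the value at $\lam$ of one
of finitely many functions holomorphic on $B$.
\end{itemize}
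\end{proposition}

\begin{proof}
The set of $\lam_0$ with this property is open. So it suffices to prove the
property for $\lam_0\notin E\cup\{V(a),V(b)\}$. We may take $|\kappa|=1$.

A \emph{staircase} is a path from $a$ to $b$ which avoids the turning points
and consists of edges $v_0,e_1,v_1,\dots,e_m,v_m$, alternately vertical and
horizontal. The $v_i$ may have length zero, but the $e_i$ may not. Continuing
$\zeta$ along the path gives each $e_i$ a direction, left or right. A
\emph{reversal} is a pair $e_i,e_{i+1}$ with opposite directions; let $r$ be
the number of reversals. Choose a staircase for $(\lam_0,1)$ with $m\ge1$. It
persists for nearby parameters, after a small change of its last two edges.

Let $(\lam,\kappa)$ be regular and near $(\lam_0,1)$. We show how to decrease
$m+2r$ whenever there is a reversal $e_i,e_{i+1}$. Let $X$ be the length of
the shorter of the two edges. If $v_i$ has length zero, cancel the retraced
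segment. Otherwise, after replacing $\zeta$ by $\pm\zeta+{\rm const}$, the
edge $v_i$ and the adjoining parts of $e_i,e_{i+1}$ are the images under a
chart of the three sides of $[0,X]\times[0,Y]$. Let $s\le X$ be maximal such
that this chart continues to $(0,s)\times(0,Y)$. It is bounded there by Lemma
\ref{unif}. By (B), and since there is no connection, at most one point of
the side $\{s\}\times[0,Y]$ is sent to a turning point.

\emph{Case 1: there is no such point.} Then $s=X$. Replace the three sides by
the fourth, and merge consecutive vertical edges. This decreases $m$ and does
not increase $r$. We cannot reach $m=0$, since that would give a connection
from $a$ to $b$.

\emph{Case 2: one point $\zeta_*$ is sent to a turning point $z_*$.} We first
arrange that $s<X$. If $e_i$ has length exactly $s$, then $i>1$, since
otherwise $a$ would be connected to $z_*$. We may therefore lengthen $e_i$ by
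a small horizontal shift of $v_{i-1}$. The same applies to $e_{i+1}$.

The two halves of the side lie on two of the Stokes' lines from $z_*$, and the
rectangle occupies the sector between them. For small $\eps>0$, leave $e_i$
at $\Re\zeta=s+\eps$ along a vertical arc. This arc runs beside one half of
the side, passes $z_*$, and continues beside the third Stokes' line. Do the
same from $e_{i+1}$, and stop both arcs at height $\eps$ beyond $z_*$. Their
ends are joined by a horizontal edge of length $2\eps$ across the third
Stokes' line. There the coordinates $\zeta-\zeta_*$ brought from $e_i$ and
from $e_{i+1}$ are negatives of each other. Hence in the new staircase the new
edge and the shortened $e_i,e_{i+1}$ all have the same direction. Thus $r$
decreases by one and $m$ increases by one.

After at most three times the initial value of $m$ steps, no reversal
remains. Each step can be made to increase the flat length by at most $1$,
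and to stay as close as we like to the old path and the image of the
rectangle. A bounded number of applications of Lemma \ref{unif} therefore
confines the whole process to a fixed disc, for all regular parameters near
$(\lam_0,1)$.

Parametrise the final staircase by $\tau\in[0,1]$, with $\zeta(0)=0$,
$\Re\zeta$ non-decreasing and $\ell:=\Re\zeta(1)>0$. For small $\eps$ the
path $\zeta(\tau)+\eps(\ell\tau-\Re\zeta(\tau))$ lifts to a progressive path
from $a$ to $b$. This proves (b).

Enlarge $K$ so that its boundary has no turning point for $\lam_0$, and
shrink $B$. Then (a) holds, with each turning point staying close to the
centre of its disc. Away from the turning points, $\gamma$ has bounded
Euclidean length. Removing two full turns about a simple turning point does
not change $\int p\,dz$. So for computing this integral $\gamma$ may be
replaced by a path of bounded length in $K$ with fixed small discs about the
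turning points removed. Such paths fall into finitely many homotopy classes,
which proves (c).
\end{proof}

For a polynomial the flat metric is complete, so Lemma \ref{escape} is
trivial and $Z$ is finite. Polynomials also have the following property.

\begin{proposition}\label{poly}
If $V$ is a polynomial, no connection has constant period.
\end{proposition}

\begin{proof}
We use two known results. The first is that two points of the plane are
joined by at most one geodesic arc of the flat metric, and that there is no
geodesic loop \cite[Theorem 14.2.1]{Str}. In particular the ends of a
connection are distinct.

The second is due to Pakovich and Muzychuk \cite[Section 3]{PM}. Let $G$ be a
group of permutations of $\Z/m\Z$ containing $k\mapsto k+1$. Let $\cal D$ be
the set of divisors $d$ of $m$ for which the residue classes modulo $d$ form
a block system of $G$. Let ${\cal V}_d\subset\Q^m$ be the space of
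$d$-periodic vectors. Let ${\cal U}_d$ be the orthogonal complement in
${\cal V}_d$ of the ${\cal V}_f$ with $f\in\cal D$ a proper divisor of $d$.
Then every $G$-invariant subspace of $\Q^m$ is a sum of spaces ${\cal U}_d$
with $d\in\cal D$.

Let $m:=\deg V$. For $m\le1$ the periods are elementary and non-constant. For
$m\ge2$, an affine change of $z$ gives $V=z^m+O(z^{m-2})$. Suppose that a
geodesic segment has constant period $P\ne0$, each end being a turning point
or a fixed point of the plane. Continue $P$ to large positive $\lam$. With
$\omega:=e^{2\pi i/m}$, the turning points are
\[
z_k=\sum_{j\le1}c_j\omega^{jk}\lam^{j/m},\qquad c_1=1,\qquad
c_j=0\ \mbox{ if }m\mid j.
\]
In the simply connected region $|V|<\lam$ put
$I(z):=i\sqrt\lam\int_0^z(1-V/\lam)^{1/2}dz$. Decomposing the path into loops
about the $z_k$ gives
\[
P=\sum_kN_kI(z_k)+\sum_e\epsilon_eI(e),\qquad \sum_kN_k+\sum_e\epsilon_e=0.
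\]
Here $e$ runs over the fixed ends, $\epsilon_e=\pm1$, and the integer $N_k$
is odd exactly when $z_k$ is an end.

To expand $I(z_k)$, substitute $w=V(z)$ beyond a fixed large value of $w$,
and integrate term by term. Euler's beta integral gives
\[
I(z_k)=i\sqrt\lam\,\Big\{\sum_{m\nmid j}\beta_jc_j\omega^{jk}\lam^{j/m}
+\sum_{l\ge1}d_{kl}\lam^{-l}\Big\},\qquad
\beta_j:=\frac{\Gamma(3/2)\Gamma(1+j/m)}{\Gamma(3/2+j/m)};
\]
the terms in $\lam^0$ from the two parts of the path cancel. Also
$I(e)=i\sqrt\lam\,\{e+\sum_{l\ge1}d_l\lam^{-l}\}$. Write
$\hat N(j):=\sum_kN_k\omega^{jk}$. Since $P$ is a non-zero constant,
comparison of powers of $\lam$ shows that:
\begin{itemize}
\item[(i)] $m$ is even and $c_{-m/2}\ne0$;
\item[(ii)] $\sum_e\epsilon_ee=0$;
\item[(iii)] $c_j\hat N(j)=0$ for $j=1$, and for all $j\not\equiv m/2\pmod m$.
\end{itemize}
If exactly one end is a turning point, $\hat N(1)=0$ makes a root of unity
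divisible by $2$ in $\Z[\omega]$, which is impossible. If both ends are
fixed, (ii) shows that the two signs agree and that the ends are negatives of
each other. In that case $N/2$ is an integer vector with sum $\pm1$.

Let $G$ be the monodromy group of $V$. The space
${\cal R}:=\{r\in\Q^m:\sum r_kz_k\equiv0\}$ is $G$-invariant and proper. It
consists of those $r$ with $\hat r(j)=0$ whenever $c_j\ne0$. It contains
${\cal V}_d$ for $d\in\cal D$, $d<m$. Indeed, the sum of the $z_k$ over a
block is integral over $\C[\lam]$, and all its branches tend to $0$ at
infinity. By the result quoted, $\cal R$ is the sum of these ${\cal V}_d$.

By (i) the vector $(-1)^k$ is not in $\cal R$, so all these $d$ are odd.
Since $\cal D$ is closed under least common multiples,
${\cal R}={\cal V}_{d_0}$ for an odd $d_0$, and $2d_0\mid m$. By (iii),
\[
N_k=r_k+t(-1)^k\qquad\mbox{with }r\in{\cal V}_{d_0},\ t\in\Q.
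\]
If both ends are fixed, $N/2$ has period $2d_0$ and sum $\pm1$, so $m=2d_0$.

If both ends are turning points, use $N_{k+d_0}-N_k=\pm2t$. Were $2t$ odd,
half of the $N_k$ would be odd, so that $m=4$ and $d_0=1$. Then $\sum N_k=0$
would give $N_k=\pm t\notin\Z$. So $2t$ is even, and the parity of $N_k$ has
period $d_0$. Again $m=2d_0$, and the ends are $z_k$ and $z_{k+d_0}$.

In both cases ${\cal V}_{m/2}\subset\cal R$, that is, $z_{k+m/2}=-z_k$. Thus
$V$ is even and the ends are negatives of each other. By uniqueness of
geodesics, the original segment is symmetric about $0$ and passes through
$0$. Half of it then has constant period $P/2$, and one fixed end at $0$. We
have seen that its other end cannot be a turning point, and by (ii) it cannot
be fixed.
\end{proof}

\section{The Semi-Classical Limit}\label{s4}

We write $\Nhd(\cdot\,;\eps)$ for the $\eps$-neighbourhood of a set. Measures
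converge against continuous functions of compact support.

\begin{theorem}\label{main}
Let $V$ be piecewise entire. Define $u_j$ by (\ref{uj}), and put
\[
\mu_j:=\frac1{2\pi}\Delta u_j,\qquad \mu:=\sum_j\mu_j,\qquad
\G_j:={\rm supp}\,\mu_j,\qquad \G:=\bigcup_j\G_j,
\]
the Laplacian being taken in the sense of distributions.
\begin{itemize}
\item[(i)] Each $\mu_j$ is a positive measure. Outside a closed set of
Hausdorff dimension at most $1/2$, $\G_j$ is locally a finite union of
analytic arcs. On the two sides of an arc, $u_j$ is almost everywhere the
real part of action integrals $F$ and $\tilde F$, and on the arc
\begin{equation}\label{dens}
d\mu_j=\frac1{2\pi}|F'(\lam)-\tilde F'(\lam)|\,|d\lam|.
\end{equation}
\item[(ii)] $\nu_h\to\mu$ as $1/h\to\infty$ through a set of density one.
\item[(iii)] If no piece is exceptional, then $\nu_h\to\mu$ as $h\to0$.
Moreover, given $\eps,N>0$, for all small enough $h$
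\[
\Spec(H_h)\cap\{|z|\le N\}\subset\Nhd(\G;\eps),\qquad
\G\cap\{|z|\le N\}\subset\Nhd(\Spec(H_h);\eps).
\]
\item[(iv)] No polynomial piece is exceptional. For any $V$, there are at
most countably many real $\varphi$ for which $e^{i\varphi}V$ has an
exceptional piece.
\end{itemize}
\end{theorem}

\begin{proof}
We use the following facts \cite[Theorems 3.2.12, 3.2.13]{Hor}. A sequence of
subharmonic functions on a domain, locally bounded above, either tends to
$-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$
to a subharmonic function $v$. Along such a subsequence the upper limit is at
most $v$ everywhere, and integrals over line segments converge to those of
$v$. If $v\le f$ on a compact set, with $f$ continuous, the functions are
eventually at most $f+\eps$ there (Hartogs' lemma).

Let $Z$ be the union of the sets of Proposition \ref{paths} for the $n$
pieces. Put $u:=\sum u_j$ and $v_k(\lam):=k^{-1}\log|D(\lam,1/k)|$.

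\emph{Proof of (ii).} Fix $\lam\notin Z$ which is not a critical value of any
$V_j$. In a sector about the positive axis, $(\lam,\kappa)$ is regular for
every piece except on countably many rays. For regular $\kappa$, Proposition
\ref{paths} and Lemmas \ref{wkb} and \ref{det} give
\[
\Phi_t(\kappa):=t^{-1}\log|D(\lam,1/(t\kappa))|\longrightarrow\sum_ju_j(\lam,\kappa).
\]
For regular $\kappa$ and any $\kappa'$, the length bound gives
$u_j(\lam,\kappa')\le u_j(\lam,\kappa)+L|\kappa-\kappa'|$. As an infimum of
continuous functions, $u_j(\lam,\cdot)$ is upper semicontinuous. Hence it is
continuous in the sector. In particular $u_j(\lam)$ is the real part of one
of the finitely many functions in Proposition \ref{paths}(c).

The $\Phi_t$ are subharmonic and locally bounded above, so they converge in
$L^1_{\rm loc}$ to this continuous limit. By the facts above they also
converge in $L^1$ on the segment $[1,2]$. Thus, for almost every $\lam$,
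\[
\frac1t\int_t^{2t}|v_k(\lam)-u(\lam)|\,dk\longrightarrow0.
\]
By dominated convergence, the mean over $[t,2t]$ of
\[
\rho(k):=\int_\C\min(|v_k-u|,1)\,e^{-|\lam|^2}dA(\lam)
\]
tends to zero. So $\rho(k)\to0$ along a set of density one. Along that set
$v_k\to u$ locally in measure, and hence, by subharmonicity, in
$L^1_{\rm loc}$. Taking Laplacians proves (ii).

\emph{Proof of (i).} The argument just given, applied to one piece, shows
that $u_j$ agrees almost everywhere with a subharmonic function $U_j$. In a
disc $B$ as in Proposition \ref{paths}, $U_j$ is almost everywhere equal to
one of finitely many distinct harmonic functions, each the real part of an
action integral. The set where two of them agree is locally a finite union of
analytic arcs.

Let $\lam_1$ lie off these arcs. The value $U_j(\lam_1)$ is the essential
upper limit of $U_j$ there, so it is the value of one of the harmonic
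functions, say $\Re F$. By upper semicontinuity $U_j\le\Re F$ near $\lam_1$,
and the maximum principle gives equality. So $U_j$ is one of the harmonic
functions on each component of the complement of the arcs. It has no jump
across an arc, since it lies in $W^{1,1}_{\rm loc}$. Its Riesz measure has no
atoms, since $U_j\ge0$. The jump of the normal derivative gives (\ref{dens}).

\emph{Proof of (iii).} Now $(\lam,1)$ is regular for every piece for almost
every $\lam$. So $v_k\to u$ almost everywhere as $k\to\infty$, and
$\nu_h\to\mu$. This implies the second inclusion. For the first it suffices,
by compactness, to show that each $\lam_0\notin\G$ has a neighbourhood which
contains no eigenvalue for small $h$.

Suppose first that $\lam_0\notin Z$. Fix a piece, and take the disc $B$ of
Proposition \ref{paths} so small that $U_j$ is harmonic on it. Choose
$\lam_1\in B$ with $(\lam_1,1)$ regular, and a progressive path
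$\gamma\subset K$ for it. Push $\gamma$ out of the discs of Proposition
\ref{paths}(a). The new path avoids the turning points for all $\lam\in B$,
and so it defines $F$, $S$ and $M$ holomorphically on $B$. We work on a
slightly smaller disc containing $\lam_0$ and $\lam_1$, with $c_0$ small
enough for both paths.

By Lemma \ref{wkb}, $\Re F=U_j$ near $\lam_1$, and hence on $B$. The same
lemma gives $\limsup h\log\|T_j\|\le\Re F$ almost everywhere on $B$. By
Hartogs' lemma, the holomorphic matrix
\[
e^{-S/h}T_j-M
\]
is therefore $O(e^{\eps/h})$ on compact subsets of $B$, for every $\eps>0$.
Near $\lam_1$ it is $O(e^{-c/h})$. By the two-constants theorem it is
$O(e^{-c'/h})$ near $\lam_0$, for some $c'>0$. Thus (\ref{T}) holds near
$\lam_0$ for every piece, and (\ref{D}) excludes eigenvalues there.

Now let $\lam_0\in Z$. As $\dim Z<1$, almost every circle about $\lam_0$
misses $Z$. Take such a circle, so small that the closed disc misses $\G$ and
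contains no end value except possibly $\lam_0$. We have just shown that
(\ref{T}) holds near each point of the circle. There, for each piece,
$T_{11}/T_{12}\to p(a)$ and $T_{22}/T_{12}\to p(b)$. So $p(a)$ and $p(b)$ are
single-valued on the circle, and $\lam_0$ is not an end value.

By (\ref{D}), uniformly on the circle,
\[
\frac{\partial_\lam D}{D}=\frac2h\sum_j\partial_\lam U_j+\frac{g'}g+o(1).
\]
The first term is holomorphic in the disc. The second is consequently
single-valued on the circle, and extends to the disc by Lemma \ref{det}. By
the argument principle the number of eigenvalues in the disc is $o(1)$, and
so is eventually zero.

\emph{Proof of (iv).} The first statement is Proposition \ref{poly}.
Multiplying $V$ and $\lam$ by $e^{i\varphi}$ multiplies each period by
$e^{i\varphi/2}$. There are only countably many constant periods, and each is
made imaginary by countably many $\varphi$.
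\end{proof}

\begin{corollary}
Let $V$ be any piecewise polynomial potential. Then $\nu_h\to\mu$ as
$h\to0$, and $\Spec(H_h)$ converges to $\G$ in the sense of Theorem
\ref{main}(iii). Away from finitely many points, $\G$ is locally a finite
union of analytic arcs.
\end{corollary}

For a linear piece of slope $m\ne0$, the set $\G_j$ is the limiting spectrum
of that piece alone, which is the Y-shaped set of \cite{Shk97,Red}. The
action integrals are the functions
\[
\frac2{3m}\big\{\pm(V_j(x_j)-\lam)^{3/2}\pm(V_j(x_{j-1})-\lam)^{3/2}\big\}.
\]
So the corollary contains Redparth's theorem and its converse, and
(\ref{dens}) gives the density on every arm, including the unbounded ones.

\section{A small analytic perturbation of $ix$}\label{s5}

We finally show that `entire' cannot be weakened to `real analytic', even for
one piece. Random perturbations are known to produce two-dimensional Weyl
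laws \cite{Hag}. The potential below is explicit and independent of $h$.

Let $O$ be an open rectangle whose closure lies in the half-strip
$\{\Re\lam>0,\ |\Im\lam|<1\}$. Choose $c<1$ with $|\Im\lam|<c$ on
$\overline O$, and let $r_1,r_2,\dots$ enumerate the rationals in $(-c,c)$.
For $\delta,\eta>0$ put, with principal branches,
\[
V(z):=iz+i\eta\sum_{j\ge1}2^{-j}\Big\{(\delta-i(z-r_j))^{3/2}+(\delta+i(z-r_j))^{3/2}\Big\}.
\]
This is holomorphic for $|\Im z|<\delta$ and $C^1$ on the closed strip. On
$[-1,1]$ the function $V/i$ is real, and it is strictly increasing if
$\delta$ and $\eta$ are small.

\begin{theorem}\label{counter}
If $\delta$ and $\eta$ are small enough, each $\lam\in O$ has a unique
representation $\lam=V(z_*)+\xi^2$ with $z_*\in(-c,c)-i\delta$ and $\xi>0$.
As $h\to0$,
\[
\nu_h\longrightarrow\frac{dA(\lam)}{2\pi\,\xi\,\Im V'(z_*)}\qquad\mbox{on }O.
\]
The density is continuous and positive. Hence every disc in $O$ contains at
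least a constant times $1/h$ eigenvalues for all small $h$.
\end{theorem}

\begin{proof}
Let $\gamma$ be the polygon with vertices $-1$, $-c-i\delta$, $c-i\delta$,
$1$. For small $\delta,\eta$ we have $\Re(\lam-V)>0$ on $\gamma$; put
$p:=-i\sqrt{\lam-V}$, so that $\Re p=\Im\sqrt{\lam-V}$. On the middle segment
$\Im V$ is strictly increasing, and equals $\Im\lam$ at one point $z_*$. This
gives the representation, with $p(z_*)=-i\xi$.

Put $\zeta:=\int_{z_*}^zp\,dz$, with end values $\zeta_-$ and $\zeta_+$. Then
$\Re\zeta$ increases strictly along $\gamma$ up to $z_*$, and decreases
strictly afterwards. On the two slanted segments this follows by continuity
from the case $\delta=\eta=0$. Put
\[
u(\lam):=-\Re(\zeta_-+\zeta_+)=\int_\gamma|\Re(p\,dz)|.
\]

\emph{Step 1: the determinant.} Solutions extend to the closed strip, so we
may solve along $\gamma$. The Liouville substitution $y=p^{-1/2}w$ gives
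\[
h^2w_{\zeta\zeta}=(1+h^2Q)w,\qquad
Q\,d\zeta=\Big(\frac{V''}{4p^3}-\frac{5V'^2}{16p^5}\Big)dz,
\]
and $Q$ is integrable on $\gamma$. Write
$w=\alpha e^{\zeta/h}+\beta e^{-\zeta/h}$ and
$hw_\zeta=\alpha e^{\zeta/h}-\beta e^{-\zeta/h}$. Then
\[
d\alpha=\tfrac h2(\alpha+\beta e^{-2\zeta/h})\,Q\,d\zeta,\qquad
d\beta=-\tfrac h2(\alpha e^{2\zeta/h}+\beta)\,Q\,d\zeta.
\]
The Dirichlet solution has $\alpha=1$ and $\beta=-e^{2\zeta_-/h}$ at $-1$.

Before $z_*$, the pair $(\alpha,\beta e^{-2\zeta/h})$ satisfies Volterra
equations with kernels bounded by $h|Q|/2$. After $z_*$ the same is true of
$(A,\beta)$, where $A:=\alpha e^{2\zeta/h}$; explicitly,
\[
A(z)=\alpha(z_*)e^{2\zeta(z)/h}
+\frac h2\int_{z_*}^ze^{2(\zeta(z)-\zeta)/h}(A+\beta)\,Q\,d\zeta.
\]
It follows that $A=e^{2\zeta/h}+O(h)$ and $\beta=O(h)$ on all of $\gamma$.
Substituting once more gives $A(1)=O(h^2)$ and $\beta(1)=-\frac h2I+O(h^2)$,
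where $I:=\int_\gamma e^{2\zeta/h}Q\,d\zeta$. Thus, uniformly on $O$,
\begin{equation}\label{D5}
D=\frac{e^{-(\zeta_-+\zeta_+)/h}}{2\,p(-1)^{1/2}p(1)^{1/2}}
\Big\{-\frac h2I+O(h^2)\Big\}.
\end{equation}
In particular $|D|\le Ce^{u/h}$.

\emph{Step 2: a lower bound on a dense set.} Suppose that $z_*=r_l-i\delta$
for some $l$. Such $\lam$ are dense in $O$. Since $|e^{2\zeta/h}|\le1$,
integration by parts gives
\[
\Big|\int\phi\,e^{2\zeta/h}dz\Big|\le Ch\,(\sup|\phi|+{\rm Var}\,\phi)
\]
on any subarc of $\gamma$. Therefore
\[
I=-\frac{3i\eta}{16}\sum_j2^{-j}I_j+O(h),\qquad
I_j:=\int_\gamma(\delta-i(z-r_j))^{-1/2}p^{-3}e^{2\zeta/h}dz.
\]
The part of $I_j$ at distance more than $Rh$ from $r_j-i\delta$ is
$O(R^{-1/2}h^{1/2})$, and the rest is $O(R^{1/2}h^{1/2})$. So
$|I_j|\le Ch^{1/2}$ uniformly in $j$. For fixed $j\ne l$ we have $I_j=O(h)$,
because $\Re\zeta<0$ at $r_j-i\delta$. For $j=l$, put $z=z_*+h\tau$, and let
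first $h\to0$ and then $R\to\infty$. This gives
\[
h^{-1/2}I_l\longrightarrow
p(z_*)^{-3}\int_{-\infty}^\infty(-i\tau)^{-1/2}e^{-2i\xi\tau}d\tau
=p(z_*)^{-3}\sqrt{2\pi/\xi}\ne0.
\]
By dominated convergence $h^{-1/2}I$ has a non-zero limit. Now (\ref{D5})
shows that $h\log|D(\lam,h)|\to u(\lam)$.

\emph{Step 3: the limit.} Let $v$ be any subharmonic $L^1_{\rm loc}$ limit of
$h\log|D|$ on $O$, along a sequence $h\to0$. Step 1 gives $v\le u$, and Step
2 gives $v\ge u$ on a dense set. As $v$ is upper semicontinuous and $u$ is
continuous, $v=u$. Hence $\nu_h\to(2\pi)^{-1}\Delta u$ on $O$.

The slanted segments contribute harmonic functions to $u$. The middle one
contributes
\[
\int_{-c}^c\big|\Im\sqrt{\lam-V(x-i\delta)}\big|\,dx.
\]
For fixed $x$, the Laplacian of the integrand is the measure $2\,d\xi$ on the
ray $\lam=V(x-i\delta)+\xi^2$. The map $(x,\xi)\mapsto\lam$ has Jacobian of
modulus $2\xi\,\Im V'(x-i\delta)$, and the formula follows.
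\end{proof}

Once $\delta$ is fixed, $\eta$ may be arbitrarily small, so $V$ is as close
to $ix$ as we please in a fixed complex neighbourhood of $[-1,1]$. Yet any
closed set $\G$ satisfying the first inclusion of Theorem \ref{main}(iii)
must contain $O$. There is no conflict with the theorem on monotone profiles
in \cite{Shk04}, whose continuation hypothesis fails here.

\end{document}
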